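\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\kh}{\mathbb{KH}^n}
\newcommand{\sss}{\mathbb S}
\newcommand{\mm}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\bn}{\bar\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$\bigskip}

\begin{document}
\title{Inverse mean curvature flow in complex hyperbolic space without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} We study the inverse mean curvature flow of an arbitrary closed connected embedded hypersurface of the complex hyperbolic space. We prove that the weak flow is smooth, star-shaped and strictly convex after a finite time, and that the rescaled induced metric converges smoothly to a conformal multiple of the standard sub-Riemannian metric of the sphere. The limit has constant Webster scalar curvature only when the initial datum is a geodesic sphere. Weak solutions cannot be avoided: we construct star-shaped mean convex hypersurfaces whose classical evolution becomes singular in finite time. The proofs also cover the quaternionic hyperbolic spaces and the Cayley hyperbolic plane.}

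\section{Introduction}

A family of closed hypersurfaces $\mm_t=F(\mm,t)$ of a Riemannian manifold is a classical solution of the inverse mean curvature flow if
\begin{equation}\label{imcf}
\frac{\partial F}{\partial t}=\frac1H\,\nu ,
\end{equation}
where $\nu$ is the outward unit normal and the mean curvature $H$ is positive. Throughout, \emph{mean convex} means $H>0$, and \emph{star-shaped} means that the hypersurface is a smooth radial graph about the origin.

Star-shaped mean convex data have a global star-shaped evolution in the Euclidean space \cite{Ge1,Ur} and in the real hyperbolic space \cite{Ge2}. In the second case the rescaled limit need not be round, as Hung and Wang showed \cite{HW}. Rank one symmetric spaces were considered by Koike and Sakai \cite{KS} and by Pipoli. The main theorem of \cite{Pi1} concerns star-shaped, mean convex and \emph{$\sss^1$-invariant} hypersurfaces of $\mathbb{CH}^n$. It says that these properties are preserved, that the flow exists for all times, that the rescaled metric has a sub-Riemannian limit, and that for some data this limit has non-constant Webster curvature. The extensions to the quaternionic case \cite{Pi2} and to other speeds \cite{Pi3} also require invariance along the Hopf fibres.

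We determine which of these conclusions survive without the invariance. The convergence does, and it needs neither star-shapedness nor mean convexity, provided that the flow is understood in the weak sense of Huisken and Ilmanen \cite{HI1}.

Let $\kh$ be a rank one symmetric space of non-compact type and of dimension $m+1\geq3$, where $\mathbb K\in\{\R,\mathbb C,\mathbb H,\mathbb O\}$. Put $q=\dim_\R\mathbb K-1$ and $\kappa=m+q$, so that $\kappa=2n$ for $\mathbb{CH}^n$. We write $\sigma$, $\sigma_{sR}$ and $\hat\theta$ for the round metric of $\sss^m$, its restriction to the horizontal distribution and, if $\mathbb K=\mathbb C$, the standard contact form.

\begin{Theorem}\label{main}
Let $\mm_0$ be any closed connected embedded hypersurface of $\kh$ and let $\mm_t$ be its weak evolution by inverse mean curvature flow. Fix any origin $o$. Then:
\begin{itemize}
\item[(1)] there is a time $T$ such that for $t\geq T$ the hypersurfaces $\mm_t$ are smooth, star-shaped and strictly convex, and solve \eqref{imcf};
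\item[(2)] there is a smooth function $f$ on $\sss^m$ such that the radial function $u$ of $\mm_t$ satisfies, for every $k$ and $t\geq T$,
$$\|u(\cdot,t)-t/\kappa-f\|_{C^k(\sss^m,\sigma)}\leq c_ke^{-2t/\kappa};$$
\item[(3)] with $\tilde f=f-\frac1\kappa\log\int e^{\kappa f}d\sigma$, the rescaled induced metrics $|\mm_t|^{-2/\kappa}g_t$ converge to $e^{2\tilde f}\sigma_{sR}$; if $\mathbb K=\mathbb C$, the rescaled contact forms $|\mm_t|^{-1/n}\theta_t$ converge to $e^{2\tilde f}\hat\theta$;
\item[(4)] if $\tilde f$ equals the function produced by some geodesic sphere, then $\mm_0$ is a geodesic sphere. In particular, for $\mathbb K=\mathbb C$ the limit has constant Webster scalar curvature if and only if $\mm_0$ is a geodesic sphere, and for $\mathbb K=\R$ it is round if and only if $\mm_0$ is a geodesic sphere.
\end{itemize}
\end{Theorem}

Convergence of the metrics means that their restrictions to the horizontal distribution converge in $C^\infty$, and that their inverses converge in $C^\infty$ to the degenerate cometric of the limit. A classical solution that starts from $\mm_0$ and exists for all times is the weak solution (Lemma \ref{cover}). Hence Theorem \ref{main} applies to all the flows of \cite{Pi1,Pi2}, and part (4) replaces the examples of \cite{HW,Pi1} with a characterization.

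In contrast, the first two conclusions of Pipoli's theorem are false without the invariance.

\begin{Theorem}\label{classical}
Let $\mathbb K\neq\R$. Consider closed, star-shaped, mean convex hypersurfaces of $\kh$ and their classical evolution.
\begin{itemize}
\item[(1)] There is one whose evolution, while still smooth, ceases to be star-shaped about the origin.
\item[(2)] There is one whose maximal time of existence is finite.
\item[(3)] Those whose evolution exists and is star-shaped for all times form an open set in the $C^\infty$ topology. Given $\Lambda,L>0$, there is $R$ such that this set contains every graph with $0<H\leq\Lambda$, $|\nabla_\sigma u|\leq L$ and $u\geq R$.
\end{itemize}
\end{Theorem}

Eventual smoothness of the weak flow was first proved in the Euclidean space by Huisken and Ilmanen \cite{HI2}. We follow their plan: show that a late level set is a $C^1$ graph, restart a smooth flow from it, and conclude by uniqueness. Li and Wei \cite{LW} and Shi and Zhu \cite{SZ} developed this plan in asymptotically hyperbolic settings. Harvie \cite{Ha} proved eventual smoothness in $\mathbb{RH}^n$ for $3\le n\leq7$, with an explicit waiting time; see also \cite{BEM} and the recent preprint \cite{ES}. We claim no novelty for part (1) of Theorem \ref{main} when $\mathbb K=\R$, and our time $T$ is not explicit.

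Harvie uses Alexandrov reflection, which is unavailable for $\mathbb K\neq\R$ because there are no totally geodesic hypersurfaces. We use the isotropy group of the origin instead. Comparing the solution with its rotations controls all the angular derivatives, including those along the Hopf fibres, where the diffusion degenerates fastest. Part (4) comes from backward uniqueness at $t=\infty$, and needs no mass-like quantity.

Section \ref{prel} contains the notation and the results that we quote. Section \ref{first} shows that late level sets are almost flat graphs, and Section \ref{second} that they are smooth. The angular derivatives are estimated in Section \ref{higher}, and the convergence is proved in Section \ref{conv}. Section \ref{curv} is devoted to part (4), and Section \ref{ex} to the counterexamples.

\section{Preliminaries}\label{prel}

The letter $c$ denotes positive constants that may change from line to line. A bar marks quantities of the ambient space.

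\subsection{Hyperbolic spaces}
The Hopf fibration splits $T\sss^m=\mathcal H\oplus\mathcal V$, with $\mathcal V$ of rank $q$, and accordingly $\sigma=\sigma_{\mathcal H}+\sigma_{\mathcal V}$. In polar coordinates $(\rho,z)$ about $o$,
$$\bar g=d\rho^2+g_\rho,\qquad g_\rho=\sinh^2\!\rho\,\big(\sigma_{\mathcal H}+\cosh^2\!\rho\;\sigma_{\mathcal V}\big),\qquad \overline{Ric}=-(m+3q)\bar g .$$
The compact group $G$ of the isometries fixing $o$ acts transitively on $\sss^m$ and preserves $\sigma$ and the splitting. The Hessian $\bn^2\rho$ has eigenvalue $\coth\rho$ on $\mathcal H$ and $2\coth2\rho$ on $\mathcal V$, so $\bn^2\rho\geq\bar g-d\rho^2$. Geodesic spheres have mean curvature $\hat H=w_*'$, where
$$\hat H(\rho)=m\coth\rho+q\tanh\rho,\qquad w_*(\rho)=m\log\sinh\rho+q\log\cosh\rho .$$
Thus the spheres $\{w_*=t\}$ solve \eqref{imcf}.

Fix $r_0>0$. Take local $\sigma$-orthonormal frames $X_i$ of $\mathcal H$ and $\xi_j$ of $\mathcal V$. The orthonormal frame $\partial_\rho$, $X_i/\sinh\rho$, $\xi_j/(\sinh\rho\cosh\rho)$ has structure functions that are bounded, with all their derivatives, on $\{\rho\geq r_0\}$. So all the covariant derivatives of $d\rho$ are bounded there, and a function $\phi=\phi(z)$ satisfies
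\begin{equation}\label{ang}
|\bn\phi|\leq ce^{-\rho}|\nabla_\sigma\phi|,\qquad |\bn^2\phi|\leq ce^{-\rho}|\nabla_\sigma\phi|+ce^{-2\rho}|\nabla^2_\sigma\phi| .
\end{equation}
An \emph{adapted chart} at a point $p$ consists of normal coordinates $x$ of the geodesic sphere through $p$, together with $\rho-\rho(p)$. The ambient space is homogeneous and large spheres converge smoothly to horospheres. Hence for $\rho(p)\geq r_0$ these charts have a fixed size, and in them the metric and its inverse are uniformly bounded in every $C^k$.

\subsection{Star-shaped hypersurfaces}
For a graph $\{\rho=u(z)\}$ let $Du=g_u^{-1}du$. We call $|Du|=g_u(Du,Du)^{1/2}$ the \emph{slope}, and we put $v=(1+|Du|^2)^{1/2}$. Then $\nu=(\partial_\rho-Du)/v$ and the area element is $e^{w_*(u)}v\,d\sigma$. The first variation of the area gives
\begin{equation}\label{H}
H=-\dv_\sigma\Big(\frac{Du}{v}\Big)+\frac{\hat H(u)}{v}+\partial_\rho\big(1+g_\rho^{-1}(du,du)\big)^{1/2}\Big|_{\rho=u}.
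\end{equation}
For $C^1$ graphs with bounded weak mean curvature this holds in the sense of distributions. For graphs, \eqref{imcf} is equivalent to $u_t=v/H$.

If a hypersurface moves with normal speed $\psi$, and $A$ is its second fundamental form, then
\begin{equation}\label{evol}
\partial_t\nu=-\nabla\psi,\qquad \partial_tH=-\Delta\psi-\big(|A|^2-m-3q\big)\psi .
\end{equation}
Suppose that $\psi=(H+a)^{-1}>0$ with $a\geq0$ constant. Since $|A|^2\geq H^2/m$, the maximum principle gives
\begin{equation}\label{Hup}
H\leq\max\Big\{\max_{t=0}H,\ \sqrt{m(m+3q)}\Big\}.
\end{equation}

\subsection{Weak solutions}
A locally Lipschitz function $w$ on an open set $U$ is a \emph{weak solution} if
$$\int_K|\bn w|+w|\bn w|\leq\int_K|\bn w'|+w'|\bn w|$$
for every locally Lipschitz $w'$ that equals $w$ outside a compact set $K\subset U$. Let $E_0$ be the bounded open set enclosed by $\mm_0$. We use the following results from Sections 1--3 of \cite{HI1}, which hold in every dimension. The subsolution required there is provided by $w_*$.
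\begin{itemize}
\item[(W1)] There is a locally Lipschitz function $w$, unique outside $E_0$, such that $E_0=\{w<0\}$, $w$ is a weak solution outside $\bar E_0$, and $w\to+\infty$ at infinity. Moreover $|\bn w|\leq\Lambda$ outside $E_0$ for some constant $\Lambda$. The weak evolution is $\mm_t=\partial E_t$, where $E_t=\{w<t\}$.
\item[(W2)] Let $w_1,w_2$ be weak solutions on the complement $U$ of a compact set, continuous on $\bar U$ and tending to $+\infty$ at infinity. If $w_1\leq w_2$ on $\partial U$, then $w_1\leq w_2$ on $U$. (Apply \cite[Theorem 2.2]{HI1} to $\min\{w_1,t\}$ and $w_2+\ep$.)
\item[(W3)] For $t>0$ the set $E_t$ minimizes $\Per(E)-\int_E|\bn w|$ under perturbations compactly supported outside $\bar E_0$. So it is \emph{outward minimizing}: no bounded set containing it has smaller perimeter. It is also a \emph{$\Lambda$-minimizer}: $\Per(E_t)\leq\Per(E)+\Lambda|E\triangle E_t|$ for such perturbations.
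\item[(W4)] A smooth function with non-vanishing gradient whose level sets solve \eqref{imcf} is a weak solution.
\end{itemize}
We also use the regularity theory of De Giorgi and Allard; see \cite[Chapters 21 and 26]{Ma} and \cite[\S24]{Si}. In the next statement, the boundary of a set is the support of its perimeter measure.
\begin{itemize}
\item[(R)] The boundary of a $\Lambda$-minimizer has weak mean curvature bounded by $\Lambda$, and agrees with the reduced boundary up to a set of zero $m$-dimensional measure. Suppose that a sequence of $\Lambda$-minimizers converges in $L^1_{loc}$ to a set with smooth boundary. Then on compact sets their boundaries are eventually hypersurfaces of class $C^{1,\alpha}$ for all $\alpha<1$, and they converge in $C^1$, together with their outward normals.
\end{itemize}

\begin{Lemma}\label{cover}
Suppose that the classical evolution of $\mm_0=\partial E_0$ exists for all $t\geq0$. Then it coincides with the weak evolution, and $E_0$ is outward minimizing.
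\end{Lemma}
\proof Glue $\mm\times[0,\infty)$ to $\bar E_0$ along $\mm_0$. The inclusion and $F$ define a local homeomorphism from this manifold to $\kh$, by which we pull back the smooth structure and the metric. On $\mm\times[0,\infty)$ the metric is $H^{-2}dt^2+g_t$, so it is complete by \eqref{Hup}. The map is therefore a covering, and hence a diffeomorphism. Thus the $\mm_t$ foliate the exterior of $E_0$, and the first claim follows from (W4) and (W2). The normals of the leaves form a unit vector field with divergence $H>0$, and the divergence theorem gives the second claim. \cvd

\section{First order estimates}\label{first}

The goal of this section is to show that $\mm_t$ is a graph of small slope when $t$ is large. We start with a comparison with smooth barriers, whose proof adapts that of \cite[Theorem 2.2]{HI1}.

\begin{Lemma}\label{barrier}
Let $w$ be a weak solution on $U$. Let $\zeta$ be smooth on $U$ with $\bn\zeta\neq0$, and put $N=\bn\zeta/|\bn\zeta|$. Fix a sign. If $\pm(|\bn\zeta|-\dv N)>0$ and the set $\{\pm(w-\zeta)>0\}$ is relatively compact in $U$, then this set is empty.
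\end{Lemma}
\proof Suppose that $s_0=\max\pm(w-\zeta)>0$. For $0<s<s_0$ let
$$d_s=(\pm(w-\zeta)-s)_+,\qquad I(s)=\int_{\{d_s>0\}}|\bn w|-|\bn\zeta| .$$
On $\{d_s>0\}$ we have $|\bn w|-|\bn\zeta|\geq\pm\langle N,\bn d_s\rangle$. Integrating by parts, and testing the definition of weak solution with $w\mp d_s$, we get
$$\mp\int d_s\dv N\leq I(s)\leq\mp\int d_s|\bn w| .$$
Hence $\pm\int d_s(|\bn w|-\dv N)\leq0$ and $|I(s)|\leq c\int d_s$. Integrating the last inequality from $s$ to $s_0$ gives $\big|\int d_s(|\bn w|-|\bn\zeta|)\big|\leq c\int d_s^2$. Therefore
$$c^{-1}\int d_s\leq\pm\int d_s(|\bn\zeta|-\dv N)\leq c\int d_s^2\leq c(s_0-s)\int d_s ,$$
which is impossible for $s$ close to $s_0$. \cvd

From now on $w$ is the solution given by (W1). Fix $r_1\ge1$ with $\bar E_0\subset\{\rho<r_1\}$, and let $\phi_r(z)=w(r,z)-w_*(r)$.

\begin{Lemma}\label{lip}
The functions $\phi_r$, $r\geq r_1$, are uniformly bounded and uniformly Lipschitz on $(\sss^m,\sigma)$.
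\end{Lemma}
\proof The bound follows from (W2) applied to $w$ and $w_*\pm c$. For $\gamma\in G$ the function $w\circ\gamma$ is also a weak solution on $\{\rho>r_1\}$. So (W2) gives
$$\sup_{\rho\geq r_1}|w\circ\gamma-w|\leq\max_{\rho=r_1}|w\circ\gamma-w|\leq c\max_z\dist_\sigma(\gamma z,z).$$
Since $G$ is compact and transitive, any point $z_1$ is mapped to any point $z_2$ by some $\gamma$ with $\max_z\dist_\sigma(\gamma z,z)\leq c\dist_\sigma(z_1,z_2)$. \cvd

\begin{Proposition}\label{expansion}
There is a Lipschitz function $\phi$ on $\sss^m$ such that, for $\rho\geq r_1$,
$$|w(\rho,z)-w_*(\rho)-\phi(z)|\leq ce^{-\rho}.$$
\end{Proposition}
\proof Let $r$ be large. Mollifying $\phi_r$ at scale $e^{-r}$ we obtain $\tilde\phi$ with
$$|\tilde\phi-\phi_r|\leq ce^{-r},\qquad|\nabla_\sigma\tilde\phi|\leq c,\qquad|\nabla^2_\sigma\tilde\phi|\leq ce^r .$$
By \eqref{ang}, $|\bn\tilde\phi|+|\bn^2\tilde\phi|\leq ce^{-\rho}$ on $\{\rho\geq r\}$. On this region consider
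$$\zeta_\pm=w_*+\tilde\phi\pm\beta,\qquad\beta(\rho)=C(2e^{-r}-e^{-\rho})+\ep(\rho-r),$$
where $0<\ep\leq\frac12$ and $Ce^{-r}\leq\frac12$. We have $|\beta'|,|\beta''|\leq1$ and $\hat H\pm\beta'\geq1$. The vector $\bn\zeta_\pm$ is a positive multiple of $\partial_\rho+Y$, where $Y=\bn\tilde\phi/(\hat H\pm\beta')$ satisfies $|Y|+|\bn Y|\leq ce^{-\rho}$. It follows that
$$|\bn\zeta_\pm|-\dv\frac{\bn\zeta_\pm}{|\bn\zeta_\pm|}=\pm(Ce^{-\rho}+\ep)+O(e^{-\rho}),$$
with an error bound independent of $C$, $\ep$ and $r$.

Fix $C$ so large that the first term dominates and that $\zeta_-<w<\zeta_+$ on $\{\rho=r\}$. The same inequalities hold near infinity, because $w-w_*$ is bounded. Lemma \ref{barrier} gives $\zeta_-\leq w\leq\zeta_+$. Letting $\ep\to0$, we find $|\phi_\rho-\phi_r|\leq ce^{-r}$ for all $\rho\geq r$. So $\phi_r$ converges at the stated rate, and the limit is Lipschitz by Lemma \ref{lip}. \cvd

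\begin{Corollary}\label{flat}
For large $t$, the set $E_t$ agrees almost everywhere with $\{\rho<u^t(z)\}$, where $u^t\in C^{1,\alpha}(\sss^m)$ for all $\alpha<1$. The weak mean curvature of this graph lies in $[0,\Lambda]$, the function $u^t-t/\kappa$ is uniformly bounded, and the slope tends uniformly to zero as $t\to\infty$.
\end{Corollary}
\proof Let $t_j\to\infty$ and let $p_j$ be a boundary point of $E_{t_j}$. Then $w(p_j)=t_j$, so $\rho(p_j)\to\infty$. Move $p_j$ and $\partial_\rho|_{p_j}$ by an isometry to a fixed point and a fixed vector. Then $\rho-\rho(p_j)$ converges smoothly on compact sets to a Busemann function $b$. A ball of fixed radius about $p_j$ projects to a subset of $\sss^m$ whose diameter tends to zero. By Proposition \ref{expansion}, $w-t_j\to\kappa b$ locally uniformly, and so $E_{t_j}$ converges in $L^1_{loc}$ to a horoball.

By (W3) and (R), for large $t$ the boundary of $E_t$ is a $C^{1,\alpha}$ hypersurface whose outward normal is uniformly close to $\partial_\rho$. A ray from $o\in E_t$ can only cross it outwards, so it crosses it exactly once. The bounds on $H$ follow from (W3). The bound on $u^t$ follows from Lemma \ref{lip}, since $w=t$ on the graph. \cvd

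\section{Second order estimates}\label{second}

We now restart a smooth flow from the graphs of Corollary \ref{flat}. Their mean curvature may vanish, so we first study the flow with speed $\psi=(H+a)^{-1}>0$, that is
\begin{equation}\label{aflow}
u_t=\frac{v}{H+a},\qquad 0\leq a\leq1 .
\end{equation}
No constant will depend on $a$. The next lemma is an analogue of the speed estimate of \cite{HI2}. A proof of that estimate by the maximum principle was given by Choi and Daskalopoulos \cite{CD}, and our test function is of a similar type.

\begin{Lemma}\label{speed}
For every $r_0>0$ there is $\ep_0\in(0,\frac16]$ with the following property. Let $u$ be a smooth solution of \eqref{aflow} on $[0,\tau)$ with $u\geq r_0$, $|Du|\leq2\ep_0$ and $\osc u(\cdot,t)\leq D$. Then
$$\psi\leq c\,(1+t^{-1/2}),$$
where $c$ depends only on $r_0$, $D$ and the ambient space.
\end{Lemma}
\proof Use the normal parametrization. Let $\mathcal P=\partial_t-\psi^2\Delta$ and $\chi=\langle\partial_\rho,\nu\rangle=1/v$. By \eqref{evol},
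\begin{equation}\label{chit}
\partial_t\chi=\psi\,\bn^2\rho(\nu,\nu)-\langle\nabla\rho,\nabla\psi\rangle\geq\psi^2\langle\nabla\rho,\nabla H\rangle .
\end{equation}
In a tangent orthonormal frame, $\nabla_i\chi=\bn^2\rho(e_i,\nu)+A_{ij}\nabla_j\rho$. The ambient space is Einstein, so the Codazzi equation gives $\dv A=\nabla H$. Therefore
$$\Delta\chi=\langle\nabla\rho,\nabla H\rangle-|A|^2\chi+O(1+|A|).$$
Thus, for some $c_0=c_0(r_0)$,
$$|\nabla\chi|\leq c_0(1+|A|),\qquad\mathcal P\chi\geq\psi^2\big(|A|^2\chi-c_0(1+|A|)\big).$$
We also use \eqref{evol}, the inequality $\psi H\leq1$, and the fact that the trace of $\bn^2\rho$ on any hyperplane is at least $m-1\geq1$. They give
$$\mathcal P\log\psi\leq\psi^2\big(|\nabla\log\psi|^2+|A|^2\big),\qquad\mathcal P\rho\leq2\psi-\psi^2 .$$

Put $b=36c_0^2+12c_0+3$ and $\ep_0=1/(2b)$. Then $b|\nabla\rho|\leq b|Du|\leq1$. Moreover $\eta=\chi-\frac12$ lies in $[\frac14,\frac12]$, and $\chi/\eta\geq2$. The function $Z=\log\psi-\log\eta+b\rho$ satisfies
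$$\mathcal PZ\leq\psi^2\Big(|\nabla\log\psi|^2-|\nabla\log\eta|^2-|A|^2+4c_0(1+|A|)-b\Big)+2b\psi .$$
At a spatial maximum of $Z$ we have $\nabla\log\psi=\nabla\log\eta-b\nabla\rho$. So the difference of the two gradient terms is at most $8c_0(1+|A|)+1$, and at that point
$$\partial_tZ\leq\psi^2\big(-|A|^2+12c_0(1+|A|)+1-b\big)+2b\psi\leq-2\psi^2+2b\psi .$$

Let $y(t)=\max Z-b\min u$, and note that $\min u$ is non-decreasing. We have $\psi\leq e^y$ everywhere, and $\psi\geq\frac14e^{y-bD}$ at a maximum of $Z$. Hence $y'\leq-c^{-1}e^{2y}$ at almost every time at which $e^y\geq8be^{bD}$. Integration gives $e^{-2y}\geq c^{-1}\min\{t,1\}$. \cvd

\begin{Lemma}\label{interior}
Let $u$ be a smooth solution of \eqref{aflow} on $[0,\tau)$ with $u\geq r_0$, $|Du|\leq1$ and $c_1^{-1}\leq\psi\leq c_1$. For $t\geq\tau'>0$, every derivative of $u$ of positive order in adapted charts is bounded in terms of $r_0$, $c_1$, $\tau'$ and its order. In particular, if $\tau<\infty$ the solution extends beyond $\tau$.
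\end{Lemma}
\proof At each time, \eqref{H} is a uniformly elliptic equation with bounded right-hand side. By \cite[Theorems 13.1 and 9.11]{GT}, $u$ is locally bounded in $C^{1,\alpha}$ for some $\alpha>0$, and then in $W^{2,p}$ for every $p<\infty$. In the coordinates $(x,t)$, \eqref{evol} reads
$$\psi_t=\psi^2g^{ij}\psi_{ij}+\big(\psi^2\Delta x^i-\psi\,\nu(x^i)\big)\psi_i+\psi^3\big(|A|^2-m-3q\big).$$
The first order coefficients are bounded, because $\Delta x^i$ is the tangential trace of $\bn^2x^i$ minus $H\nu(x^i)$. The last term is bounded in $L^{m+1}$. The Krylov--Safonov estimate \cite{Kr} bounds $\psi$, and hence $H$, in a parabolic H\"older space.

The elliptic Schauder estimates now bound $u(\cdot,t)$ in $C^{2,\alpha}$, possibly with a smaller $\alpha$. As $u_t$ is bounded, interpolation shows that the first two spatial derivatives are H\"older continuous in time too. The parabolic Schauder estimates for the differentiated equation give the rest. \cvd

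\begin{Proposition}\label{restart}
Let $u_0\in C^{1,3/4}(\sss^m)$ satisfy $u_0>r_0$, $\osc u_0<D$ and $|Du_0|<\ep_0$, and let its weak mean curvature lie in $[0,\Lambda]$. There are $\delta,c_2>0$, depending only on $r_0,D,\Lambda$, and a smooth solution of $u_t=v/H$ on $(0,\delta]$ such that
$$|Du|\leq2\ep_0,\qquad c_2^{-1}\sqrt t\leq H\leq c_2,$$
and $u(\cdot,t)\to u_0$ uniformly as $t\to0$.
\end{Proposition}
\proof We first approximate $u_0$, using the commutator estimate of \cite{CET}. In a chart of $\sss^m$, \eqref{H} has the form $H[u_0]=\partial_i\big(\mathcal A^i(W)\big)+\mathcal B(W)$. Here $\mathcal A^i,\mathcal B$ are smooth and $W=(x,u_0,\partial u_0)\in C^{3/4}$. Let $\omega_s$ be an even non-negative mollifier at scale $s$, and let $W_s=W*\omega_s$. At a point $x$,
\begin{multline*}
\partial_i\big(\mathcal A^i(W)*\omega_s\big)-\partial_i\big(\mathcal A^i(W_s)\big)\\
=\int\partial_i\omega_s(x-x')\Big[\mathcal A^i(W(x'))-\mathcal A^i(W_s(x))-d\mathcal A^i_{W_s(x)}\big(W(x')-W_s(x)\big)\Big]dx'.
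\end{multline*}
The bracket is $O(s^{3/2})$, so $H[u_0*\omega_s]=H[u_0]*\omega_s+O(s^{1/2})$.

The local approximations differ from $u_0$ by $O(s^{3/4})$ in $C^1$, and their second derivatives are $O(s^{-1/4})$. Since $H$ is quasilinear, patching them with a partition of unity causes a further error $O(s^{1/2})$. We obtain smooth functions $u_j\to u_0$ in $C^1$ and numbers $a_j\downarrow0$ with $-a_j<H[u_j]\leq\Lambda+1$.

Solve \eqref{aflow} with $a=a_j$ and initial datum $u_j$. As long as $t\leq1$, $|Du|\leq2\ep_0$ and $\osc u\leq D+1$, Lemma \ref{speed} and \eqref{Hup} give
$$0\leq u-u_j\leq c\sqrt t,\qquad|H|\leq c,$$
and Lemma \ref{interior} allows us to continue the solution. The bound on $|H|$ gives a uniform $C^{1,\alpha}$ estimate in adapted charts \cite[Theorem 13.1]{GT}. Interpolating it with the bound on $u-u_j$, we get $|Du|\leq\ep_0+ct^{\alpha'}$ for some $\alpha'>0$. Also $\osc u\leq D+c\sqrt t$. So the conditions persist on an interval $[0,\delta]$ independent of $j$. By Lemma \ref{interior} a subsequence converges smoothly for $0<t\leq\delta$, and the limit has the required properties. \cvd

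\begin{Lemma}\label{identify}
Suppose that $t_0>0$ and $E_{t_0}=\{\rho<u_0\}$ almost everywhere, with $u_0$ and $u$ as in Proposition \ref{restart}. Let
$$t_1=\min\Big\{t_0+\delta,\ \inf_{\{\rho\geq u_0+\delta/c_2\}}w\Big\}.$$
Then $E_t=\{\rho<u(\cdot,t-t_0)\}$ for $t_0<t<t_1$.
\end{Lemma}
\proof By continuity, $w\leq t_0$ below the graph of $u_0$ and $w\geq t_0$ above it. Let $U=\{u_0<\rho<u(\cdot,\delta)\}$, and define $\tilde w=t_0+s$ on the graph of $u(\cdot,s)$. Then $\tilde w$ is continuous on $\bar U$, smooth in $U$, and $\dv(\bn\tilde w/|\bn\tilde w|)=|\bn\tilde w|>0$. Since $u_t\geq1/c_2$, we have $w\geq t_1$ on and beyond the outer boundary of $U$.

We apply Lemma \ref{barrier} to functions $\zeta=h(\tilde w)$. The choice $h(s)=s+\ep/(t_0+\delta-s)$ has $h'>1$ and blows up at the outer boundary. Letting $\ep\to0$, it gives $w\leq\tilde w$ in $U$. Next choose $h$ with $0<h'<1$ and $h(s)<\min\{s,t_1\}$, uniformly close to $\min\{s,t_1\}$. This gives $w\geq\min\{\tilde w,t_1\}$ in $U$. The two inequalities imply the claim. \cvd

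\begin{Corollary}\label{smooth}
There is $T\geq1$ such that for $t\geq T$ the $\mm_t$ are the graphs of a smooth solution of $u_t=v/H$, with $c^{-1}\leq H\leq c$. In adapted charts, all the derivatives of $u$ of positive order are bounded uniformly in time.
\end{Corollary}
\proof By Corollary \ref{flat}, Lemma \ref{identify} applies at every large time $t_0$, with the same $\delta$ and $c_2$. By Proposition \ref{expansion}, if $\rho\geq u_0(z)+\delta/c_2$ then
$$w(\rho,z)-t_0=w(\rho,z)-w(u_0(z),z)\geq m\delta/c_2-ce^{-u_0(z)} .$$
So $t_1\geq t_0+\delta_1$ for large $t_0$, with $\delta_1>0$ fixed. For a given large $t$, take $t_0=t-\delta_1/2$ and use Proposition \ref{restart} and Lemma \ref{interior}. \cvd

\section{Higher order estimates}\label{higher}

The estimates of Corollary \ref{smooth} hold on regions of $\sss^m$ whose size decays exponentially. We need estimates with respect to the fixed metric $\sigma$.

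Write the equation as $u_t=\mathcal F[u]$, and let $\mathcal L$ be the linearization of $\mathcal F$ at $u$. The function $u_t$ is a positive solution of the linearized equation. So, if $\varphi_t-\mathcal L\varphi=\mathcal R$, the quotient $\varphi/u_t$ solves a parabolic equation without zeroth order term. For $t\geq t_0$ the maximum principle gives
\begin{equation}\label{quot}
\max\Big|\frac{\varphi}{u_t}\Big|(t)\leq\max\Big|\frac{\varphi}{u_t}\Big|(t_0)+\int_{t_0}^t\max\Big|\frac{\mathcal R}{u_t}\Big| .
\end{equation}

\begin{Proposition}\label{poly}
The gradient $\nabla_\sigma u$ is bounded for $t\geq T$. For every $k$ there are $c$ and $N$ such that $\|u(\cdot,t)\|_{C^k(\sigma)}\leq ct^N$.
\end{Proposition}
\proof Let $K_1,\dots,K_k$ be vector fields on $\sss^m$ taken from a fixed basis of the Lie algebra of $G$. For $J\subset I=\{1,\dots,k\}$, let $u_J$ be obtained by applying to $u$ the fields $K_j$, $j\in J$, in their order. The function $u\circ\exp(s_1K_1)\circ\dots\circ\exp(s_kK_k)$ is a solution for all $s_1,\dots,s_k$. Differentiating once in each $s_j$ at zero, we find
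\begin{equation}\label{diffeq}
(\partial_t-\mathcal L)u_I=\sum\mathcal F^{(l)}[u](u_{J_1},\dots,u_{J_l}),
\end{equation}
where the sum is over the partitions of $I$ into $l\geq2$ non-empty sets.

By Corollary \ref{smooth}, in adapted charts $\partial_t-\mathcal L$ is uniformly parabolic, and $\mathcal F^{(l)}[u]$ is a multilinear form in the $2$-jets of its arguments. The coefficients of both are bounded with all their derivatives, and $c^{-1}\leq u_t\leq c$.

We claim that $u_I$, and each of its derivatives in adapted charts, grows at most polynomially in $t$. Assume this for fewer than $k$ fields. Then the right-hand side of \eqref{diffeq} has the same property. By \eqref{quot}, $\max|u_I|$ grows at most polynomially. The interior Schauder estimates, on parabolic cylinders of a fixed size, complete the induction. For $k=1$ the right-hand side vanishes, so $u_I$ is bounded. The proposition follows because the fields of the basis span $T\sss^m$ at every point. \cvd

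\noindent\emph{Proof of Theorem \ref{classical} (3).} Consider a graph with $0<H\leq\Lambda$, $|\nabla_\sigma u|\leq L$ and $u\geq R>1$, and take $r_0=1$. Comparison with geodesic spheres shows that $\osc w_*(u)$ does not increase along the flow. Hence $\osc u\leq D$, with $D$ depending only on $L$.

For large $R$ the initial slope is less than $\ep_0$. The argument of Proposition \ref{restart}, with $a=0$, gives $|Du|\leq2\ep_0$ on an interval $[0,\delta]$ independent of $R$. By \eqref{quot}, $|K_ju|\leq c\Lambda L\,u_t$ as long as the solution exists. If $t\geq\delta$ and the slope has stayed below $2\ep_0$, Lemma \ref{speed} gives $u_t\leq c$. So $|Du|\leq c/\sinh R$, with $c$ independent of $R$, and this is less than $\ep_0$ when $R$ is large. The slope therefore never reaches $2\ep_0$ after time $\delta$, and the solution is global by \eqref{Hup} and Lemmas \ref{speed} and \ref{interior}.

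Now take any global star-shaped solution. By Lemma \ref{cover} and Proposition \ref{poly}, it satisfies $H\leq\Lambda-1$ and $|\nabla_\sigma u|\leq L-1$ for some $\Lambda,L$. At some finite time it also satisfies $u>R(\Lambda,L)$. Openness follows from the continuous dependence on the initial datum up to that time. \cvd

\section{Convergence of the rescaled metric and contact form}\label{conv}

In this section we finish the proof of parts (1), (2) and (3) of Theorem \ref{main}. We have $w_*=\kappa(\rho-\log2)+O(e^{-2\rho})$, and $w=t$ on $\mm_t$. So Proposition \ref{expansion} gives
$$u(z,t)-t/\kappa=f(z)+O(e^{-t/\kappa}),\qquad f=\log2-\phi/\kappa .$$
Let $h_t=u(\cdot,t)-t/\kappa$. By interpolation and Proposition \ref{poly}, for $t\leq t'\leq t+1$,
$$\|h_{t'}-h_t\|_{C^k}\leq c\,\|h_{t'}-h_t\|_{C^0}^{1/2}\,\|h_{t'}-h_t\|_{C^{2k}}^{1/2}\leq c\,t^Ne^{-t/(2\kappa)} .$$
Hence $f$ is smooth and $h_t\to f$ in every $C^k(\sigma)$.

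By \eqref{H}, each of $Du$, $v-1$, $H-\kappa$ and $u_t-1/\kappa$ is the product of $e^{-2u}$ and a smooth function of $(e^{-2u},z,\nabla_\sigma u,\nabla_\sigma^2u)$. Therefore
\begin{equation}\label{decay}
Du,\quad v-1,\quad H-\kappa,\quad u_t-1/\kappa\quad\text{are }O(e^{-2t/\kappa})\text{ in every }C^k(\sigma),
\end{equation}
and so are their time derivatives. Integrating the last estimate in time proves part (2).

The second fundamental form of $\mm_t$ is the restriction of $v^{-1}\bn^2(\rho-u)$ to its tangent space. By \eqref{ang} the principal curvatures are at least $1-ce^{-t/\kappa}$. After increasing $T$, part (1) follows.

Next, $e^{-t}|\mm_t|\to2^{-\kappa}\int e^{\kappa f}d\sigma$. So both $|\mm_t|^{-2/\kappa}\sinh^2u$ and $|\mm_t|^{-2/\kappa}\sinh u\cosh u$ converge smoothly to $e^{2\tilde f}$. The induced metric and its inverse are
$$g_t=g_u+du\otimes du,\qquad g_t^{-1}=\frac{\sigma_{\mathcal H}^{-1}}{\sinh^2u}+\frac{\sigma_{\mathcal V}^{-1}}{\sinh^2u\cosh^2u}-\frac{Du\otimes Du}{v^2}.$$
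If $\mathbb K=\mathbb C$, let $\xi$ be the Hopf field and $\nabla_{\mathcal H}u$ the horizontal part of $\nabla_\sigma u$. The form $\theta_t=\bar g(J\nu,\cdot)$ is
$$\theta_t=\frac1v\Big(\sinh u\cosh u\;\hat\theta-\sigma(J\nabla_{\mathcal H}u,\cdot)+\frac{\xi(u)}{\sinh u\cosh u}\,du\Big).$$
Part (3) follows from these formulas and \eqref{decay}.

\section{The curvature of the limit metric}\label{curv}

We first show that the limit determines the flow. The method is the logarithmic convexity argument of Agmon and Nirenberg \cite{AN}. It works up to $t=\infty$ because the diffusion decays exponentially.

\begin{Proposition}\label{backward}
Let $u_1,u_2$ be smooth solutions of $u_t=v/H$ on $(t_0,\infty)$ that satisfy part (2) of Theorem \ref{main}, for large $t$, with the same $f$. Then $u_1=u_2$ on $(t_0,\infty)$.
\end{Proposition}
\proof Let $d=u_1-u_2$. Then
$$d_t=\frac{v_1-v_2}{H_1}-\frac{v_2}{H_1H_2}(H_1-H_2).$$
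We linearize $v$ and \eqref{H} along $u^s=u_2+sd$, and denote by $v^s$ the function $v$ of $u^s$. This gives
$$d_t=\dv_\sigma(S\nabla d)+\mathcal R,\qquad S=\frac{v_2}{H_1H_2}\int_0^1\frac1{v^s}\Big(g_{u^s}^{-1}-\frac{Du^s\otimes Du^s}{(v^s)^2}\Big)ds .$$
Here $\nabla d$ is the differential of $d$, the tensor $S$ is positive definite, and $\mathcal R$ is linear in $(d,\nabla d)$. For large $t$, $S$ is uniformly equivalent to each $g_{u^s}^{-1}$, and \eqref{decay} holds for each $u^s$.

The terms of $\mathcal R$ come from the variations of $v$ and of the last two terms of \eqref{H}, from the $\rho$-derivative of $g_\rho^{-1}du/v$, and from the gradient of $v_2/(H_1H_2)$. In each of them the coefficient of $d$ is $O(e^{-2t/\kappa})$, and the coefficient of $\nabla d$ is a vector of $g_{u^s}$-length $O(e^{-t/\kappa})$. Hence
$$\mathcal R^2\leq\ep(t)^2\big(S(\nabla d,\nabla d)+d^2\big),$$
where $\ep(t)$ is continuous and $O(e^{-t/\kappa})$. Moreover $\partial_\rho g_\rho^{-1}\leq-2g_\rho^{-1}$ and $\partial_tu^s\to1/\kappa$. Together with \eqref{decay}, this gives $S_t\leq-S/\kappa$ for large $t$.

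Let $I=\int d^2\,d\sigma$, and suppose that $I>0$ at some time. While $I>0$, define
$$N=I^{-1}\int S(\nabla d,\nabla d)\,d\sigma,\qquad V=-\dv_\sigma(S\nabla d)-Nd .$$
Then $V$ is orthogonal to $d$ in $L^2(\sigma)$, and $d_t=-V-Nd+\mathcal R$. Therefore
\begin{align*}
N'&=I^{-1}\int\big(S_t(\nabla d,\nabla d)-2V^2+2V\mathcal R\big)d\sigma\leq I^{-1}\int S_t(\nabla d,\nabla d)\,d\sigma+\tfrac12\ep^2(N+1),\\
(\log I)'&\geq-2N-2\ep\sqrt{N+1}.
\end{align*}
On compact time intervals $N'\leq c(N+1)$, so $I$ stays positive at all later times. For large $t$ we have $N'\leq-N/(2\kappa)+ce^{-2t/\kappa}$, so $N$ decays exponentially. Then $\log I$ is bounded from below. This contradicts $d\to0$. \cvd

\noindent\emph{Proof of Theorem \ref{main} (4).} Suppose that $\tilde f$ is the function produced by the spheres centred at a point $o'$. A time translation of these spheres changes their function $f$ by an arbitrary constant. By Proposition \ref{backward}, $\mm_t$ is therefore a sphere centred at $o'$ for all large $t$. We take $o'$ as the new origin, so that $w=w_*+C$ near infinity.

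Let $t_*$ be the infimum of the $\tau\geq0$ such that $E_t=\{w_*+C<t\}$ for all $t>\tau$. Let $B=\{w_*+C<t_*\}$, a ball of radius $r_*>0$. Then $\{w\leq t_*\}=\bar B$, and $w=w_*+C$ outside $B$.

We claim that $\partial B\subset\bar E_{t_*}$. Otherwise, near some $p\in\partial B$ the function $w$ is a weak solution and equals $\max\{w_*+C,t_*\}$. In particular $w\geq t_*+\rho-r_*$ near $p$. Consider
$$\zeta=t_*+\rho-r_*-\ep\dist(p,\cdot)^2+\ep',\qquad0<\ep'\ll\ep\ll1 .$$
We have $\dv(\bn\zeta/|\bn\zeta|)>|\bn\zeta|$, since $\hat H\geq2$. The set $\{w<\zeta\}$ contains $p$ and is relatively compact in a small ball about $p$. This contradicts Lemma \ref{barrier}, and proves the claim.

If $t_*=0$, the claim and $E_0\subset B$ give $\partial B\subset\mm_0$. As $\mm_0$ is connected, $\mm_0=\partial B$.

Suppose that $t_*>0$. By the claim, $\partial B$ lies in the support of the perimeter measure of the open set $E_{t_*}\subset B$. By (R),
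$$\Per(E_{t_*})=|\partial B|+\Per(E_{t_*};B),$$
while $\Per(E_{t_*})\leq|\partial B|$ by (W3). So $E_{t_*}=B$ almost everywhere, and $E_t\to B$ in $L^1$ as $t\uparrow t_*$.

By (R) again, for $t_0<t_*$ close to $t_*$ the boundary of $E_{t_0}$ is a $C^{1,3/4}$ graph that is $C^1$-close to $\partial B$. Lemma \ref{identify} applies with $r_0=r_*/2$, and with $\delta,c_2$ independent of $t_0$. Since $w=w_*+C$ outside $B$, it gives $t_1>t_*$ when $t_0$ is close enough to $t_*$. Thus the flow is a smooth star-shaped solution on $(t_0,\infty)$. By Proposition \ref{backward} it coincides there with the spheres $\{w_*+C=t\}$, against the definition of $t_*$. Hence $t_*=0$, and the first assertion is proved.

Finally let $\mathbb K\in\{\R,\mathbb C\}$, and let $o'$ have polar coordinates $(s,z_0)$. We have
$$\cosh\dist\big(o',(\rho,z)\big)=|\cosh\rho\cosh s-\sinh\rho\sinh s\;z\cdot\bar z_0| .$$
So the spheres centred at $o'$ produce exactly the functions $f$ with
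$$e^{-f}=c\,|\cosh s-\sinh s\;z\cdot\bar z_0|,\qquad c>0 .$$
For $\mathbb K=\mathbb C$, the theorem of Jerison and Lee \cite{JL} states that $e^{2f}\hat\theta$ has constant Webster scalar curvature if and only if $f$ has this form for some $c>0$, $s\geq0$ and $z_0\in\sss^m$. For $\mathbb K=\R$, the same formula describes the round metrics $e^{2f}\sigma$; see \cite[Lemma 4]{HW}. \cvd

\section{Examples}\label{ex}

In this last section $\mathbb K\neq\R$, and we prove parts (1) and (2) of Theorem \ref{classical}. The examples are thin neighbourhoods of a geodesic segment. Along the geodesic the vertical directions are stretched more than the horizontal ones, and we use this to deform the cross sections.

Identify $(\rho,z)$ with the point $(\tanh\rho)z$ of the unit ball of $\R^{m+1}$. Rays from $o$ become Euclidean rays. Write the points as $(s,Y)$, with $Y=(x,y)\in\R^{m-q}\times\R^q$, where the $x$-directions are horizontal and the $y$-directions are vertical along the $s$-axis. Note that $m-q\geq2$ and $q\geq1$. On the axis,
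$$\bar g=\frac{ds^2}{(1-s^2)^2}+\gamma_s,\qquad\gamma_s=\frac{|dx|^2}{1-s^2}+\frac{|dy|^2}{(1-s^2)^2}.$$
For a function $\Phi(s,Y)$ put $\Phi^\ep(s,Y)=\Phi(s,Y/\ep)$. This linear change of variables preserves star-shapedness. We consider the condition
\begin{itemize}
\item[$(*)$] the Hessian of $\Phi(s,\cdot)$ has positive $\gamma_s$-trace on every hyperplane of $\R^m$.
\end{itemize}
It holds, for instance, if this Hessian is non-negative and has rank at least $2$.

\begin{Lemma}\label{thin}
Let $Z$ be a compact subset of $\{\Phi=0,\ |s|<1\}$ on which $d\Phi\neq0$ and $(*)$ holds. For small $\ep$, the boundary of $\{\Phi^\ep<0\}$ is mean convex at the points $(s,\ep Y)$ with $(s,Y)\in Z$. Where $d_Y\Phi\neq0$, the function $\ep H$ converges smoothly to the mean curvature of $\{\Phi(s,\cdot)=0\}$ in $(\R^m,\gamma_s)$.
\end{Lemma}
\proof At $(s,\ep Y)$, the components of $\ep\,d\Phi^\ep$ and $\ep^2\bn^2\Phi^\ep$ are smooth in $(\ep,s,Y)$ up to $\ep=0$. At $\ep=0$ they reduce to the differential and the Hessian of $\Phi(s,\cdot)$, extended by zero in the $s$-direction. This gives the second claim.

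Let $\lambda_1\leq\dots\leq\lambda_m$ be the eigenvalues of that Hessian with respect to $\gamma_s$. By $(*)$, $\lambda_1+\dots+\lambda_{m-1}>0$, and so $\lambda_m>0$. The trace of the extended Hessian on any hyperplane of $\R^{m+1}$ is at least $\lambda_1+\dots+\lambda_{m-1}$. For small $\ep$, then, $\bn^2\Phi^\ep$ has positive trace on every hyperplane, and in particular on the tangent one. \cvd

\noindent\emph{Proof of Theorem \ref{classical} (1).} Choose a smooth even function $\mu$ on $(-1,1)$ with $\mu(0)>0$, such that $\mu/s^2$ is non-increasing on $(0,1)$, equals $1$ near $s=\frac12$, and has a simple zero at $s=\frac34$. For small $\tau\geq0$ let
$$\Phi_\tau=|Y|^2-\mu(s)-\tau,\qquad|s|\leq\tfrac45 .$$
By Lemma \ref{thin}, $\{\Phi_\tau^\ep=0\}$ is a closed mean convex hypersurface for small $\ep$. On $\{\Phi_\tau=0\}$, the derivative of $\Phi_\tau$ along the position vector is $2\mu-s\mu'+2\tau\geq2\tau$. So the hypersurface is star-shaped when $\tau>0$.

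For $\tau=0$ and $s$ near $\frac12$ it is the cone $|Y|=\ep s$, on which $\chi=\langle\partial_\rho,\nu\rangle=0$. Consider the ray $x=(\ep s,0,\dots,0)$, $y=0$. In the metric $\gamma_s$, the section $|Y|=s$ is an ellipsoid with horizontal semi-axes $\sinh\rho$ and vertical semi-axes $\sinh\rho\cosh\rho$, where $s=\tanh\rho$. So, along the ray and as $\ep\to0$,
$$\ep H\to\frac{m-q-1+q\cosh^{-2}\rho}{\sinh\rho},\qquad\bn^2\rho(\nu,\nu)\to\coth\rho .$$
By the identity in \eqref{chit}, at $t=0$,
$$H\,\partial_t\chi=\bn^2\rho(\nu,\nu)+\partial_\rho\log H\ \longrightarrow\ \partial_\rho\log\big(m-q-1+q\cosh^{-2}\rho\big)<0 .$$
Fix a small $\ep$. Then $\chi$ is negative somewhere at a small positive time. By continuous dependence on the initial datum, the same happens for small $\tau>0$. \cvd

\noindent\emph{Proof of Theorem \ref{classical} (2).} By Lemma \ref{cover}, it is enough to find a domain with smooth, star-shaped, mean convex boundary that is not outward minimizing. For $0<b<1$ and $R>0$ let
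$$\Phi_1=2x_2^2+2|y|^2-x_1^2+s^2-\frac14,\qquad\Phi_2=\frac{s^2}{b^2}+\frac{|Y|^2}{R^2}-1 .$$
On their zero sets, their derivatives along the position vector are $\frac12$ and $2$ respectively. Clearly $\Phi_2$ satisfies $(*)$.

Up to the factor $2(1-s^2)$, the eigenvalues of the Hessian of $\Phi_1(s,\cdot)$ with respect to $\gamma_s$ are $-1$, $2$, $2(1-s^2)$ repeated $q$ times, and possibly $0$. For $|s|\leq\frac35$ the sum of all but the largest one is at least $-1+\frac{32}{25}>0$, so $(*)$ holds. For $|s|\geq\frac35$ the set $\{\Phi_1<0\}$ is also defined by the function
$$\sqrt{2x_2^2+2|y|^2+s^2-\tfrac14}-|x_1| .$$
Near its zero set this function is smooth and convex in $Y$, with Hessian of rank $q+1\geq2$. So it satisfies $(*)$. By Lemma \ref{thin}, for small $\ep$ both faces of the bounded domain $\{\Phi_1^\ep<0\}\cap\{\Phi_2^\ep<0\}$ are mean convex, and they are transversal to the rays from $o$.

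We round off the edge as follows. Near it, for $C$ large, the functions $e^{C\Phi_i^\ep}-1$ have Hessians with positive trace on every hyperplane, and positive radial derivatives. A regularized maximum of the two is a convex function of them, with non-negative partial derivatives whose sum is $1$. So it has the same two properties. Its negative set is a domain $\Omega$ with smooth, star-shaped, mean convex boundary, which differs from the previous domain only in an arbitrarily small neighbourhood of the edge.

Now choose $s_j\uparrow1$, $b_j\in(s_j,1)$ and $R_j$ with $R_j^2(1-s_j^2/b_j^2)\to\infty$. Let $\Omega_j$ be the corresponding domains, with $\ep_j\to0$ sufficiently fast. Introduce coordinates $(\hat s,\hat x,\hat y)$ by
$$s=s_j+\ep_j\sqrt{1-s_j^2}\;\hat s,\qquad x=\ep_j\hat x,\qquad y=\ep_j\sqrt{1-s_j^2}\;\hat y .$$
In these coordinates $\ep_j^{-2}(1-s_j^2)\bar g$ converges to the Euclidean metric. The domains $\Omega_j$ converge smoothly on compact sets to $\Gamma\times\R^{m-1}$, where
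$$\Gamma=\big\{(\hat x_1,\hat x_2):\ \hat x_1^2>2\hat x_2^2+\tfrac34\big\}.$$

Let $Q=[-\ell,\ell]\times[-k,k]$, with $2k^2=\ell^2-\frac34$. Adding $Q$ to $\Gamma$ creates two boundary segments of total length $4\ell$. It removes boundary arcs of total length at least
$$4\big((\ell-\sqrt3/2)^2+k^2\big)^{1/2}=2\sqrt6\,\ell+O(1).$$
Fix $\ell$ so large that this is a strict gain. Let $\mathcal C$ be the product of $Q$ and a ball of radius $L$ in $\R^{m-1}$. Adding $\mathcal C$ to $\Gamma\times\R^{m-1}$ lowers the boundary area by at least $c^{-1}L^{m-1}-cL^{m-2}$, which is positive for large $L$.

The boundaries of $\mathcal C$ and $\Gamma\times\R^{m-1}$ meet in a set of zero area. So, by the smooth convergence, $\Per(\Omega_j\cup\mathcal C)<\Per(\Omega_j)$ for large $j$. These $\Omega_j$ are not outward minimizing, and the classical evolution of $\partial\Omega_j$ exists only for a finite time. \cvd

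\end{document}
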